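\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Quantum-House Effect: How Large It Can Be and When It Is Tamper-Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the characterization of the quantum-house effect, in which a local operation changes a bipartite state but neither of its marginals. The effect is known to be possible exactly when both marginals are mixed. First, we give dimension-free lower and upper bounds on its size, with optimal exponents. We also show that the largest Fu distance of a separable or bound entangled state is $1/\sqrt2$ in all dimensions, which solves a problem of Gharibian, Kampermann and Bru\ss. Then, we require the change to stay hidden from a local observer who may tamper with her subsystem beforehand, as in the quantum-house game. For every bipartite state, we determine exactly which changes can be hidden this way. Among separable and bound entangled states, this stronger effect is possible for all but an explicit family with zero discord. For pure states, it is never possible.
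\end{abstract}

\section{Introduction}\label{sec1}

Superdense coding \cite{bw} rests on a simple observation: a gate applied to one half of an EPR pair can change the pair completely, while the state of that half stays the same. In 2006, Fu proposed to detect entanglement by the size of such a change, now called the Fu distance \cite{fu}. He showed that it is at most $1/\sqrt2$ for separable states of two qubits.

Gharibian, Kampermann and Bru\ss{} extended the bound to $\sqrt{2(m-1)(n-1)/(mn)}$ for $m\times n$ systems, which is already trivial for $3\times4$ \cite{gkb}. They posed the tight bound as an open problem, and tried the criterion on several bound entangled states. Soon after, Datta and Gharibian \cite{datta} proved that every state with non-zero quantum discord \cite{ollivier} has a non-zero Fu distance.

More recently, Varga allowed arbitrary operations in place of unitaries, and named the resulting phenomenon the quantum-house effect \cite{varga}. His main result is that the effect is possible if and only if neither subsystem is in a pure state. He also introduced a game in which the local observer, Alice, may tamper with her subsystem at the risk of being caught. He gave one state with which the effect survives in this game, and argued that the device preparing the state must be able to create discord.

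This leaves two questions. How large is the effect? And with which states does it survive tampering? The second one matters because ordinary random variables can also change their correlations while keeping their marginals. What cannot be done classically is to hide this from someone who had access to her variable beforehand. Our answers are the following.
\begin{itemize}
\item If $\varepsilon$ is the distance of the purer marginal from a pure state, the largest achievable change in trace distance lies between $\varepsilon/2$ and $\sqrt{8\varepsilon}$ (Theorem~\ref{thmsize}). This contains Varga's characterization.
\item Without distillable entanglement, the tight bound on the Fu distance is $1/\sqrt2$ in all dimensions, even for arbitrary local channels (Theorem~\ref{thmfu}).
\item For every state, a marginal-preserving change can be made tamper-proof exactly when the new state is supported on a certain subspace (Theorem~\ref{thmcrit}). This gives a complete list of the states that fail, among all undistillable states (Theorem~\ref{thmclass}) and among all 2-qubit states (Theorem~\ref{thmother}).
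\end{itemize}

Our tool for the game is a non-Hermitian version of the twin observables of Herbut and Damnjanovi\'c \cite{herbut}; Hermitian twins of separable states were studied in \cite{herbut2}.\footnote{Operations that leave given states entirely undisturbed are characterized in \cite{koashi,lie}. Checking for tampering and then encoding a bit locally is also familiar from two-way quantum cryptography, see e.g. \cite{lm}.}

Section~\ref{sec2} deals with the size of the effect. Section~\ref{sec3} formalizes the game and solves it for a general state, and Section~\ref{sec4} turns the solution into a classification. Section~\ref{sec5} treats devices without quantum memory, as well as finite penalties. Section~\ref{sec6} concludes.

\section{Theory - Part 1}\label{sec2}

We collect the known facts we need in Subsection~\ref{subsec21}, and prove the size bounds in Subsections~\ref{subsec22} and~\ref{subsec23}.

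Alice holds $A$ and Bob holds $B$. Their joint state is $\rho$, with marginals $\rho_A$ and $\rho_B$. All systems are finite-dimensional. We drop unused dimensions, so $\rho_A$ and $\rho_B$ are invertible, of sizes $d_A$ and $d_B$. Tensor factors of $I$ are often omitted. We write $D(\rho,\rho')=\frac12\|\rho-\rho'\|_1$ for the trace distance, $\|\cdot\|_2$ for the Hilbert-Schmidt norm, and $\|\cdot\|$ for the operator norm.

\subsection{Background}\label{subsec21}

\begin{definition}[Quantum-house effect \cite{varga}]
An operation in Alice's lab achieves the quantum-house effect if it takes $\rho$ to some $\rho'\ne\rho$ with $\rho'_A=\rho_A$.
\end{definition}

As in \cite{varga}, the operation is performed by Charlie, who may use side information $R$ kept from the preparation of $\rho$. Let $\mathcal C(\rho)$ be the set of states with the same two marginals as $\rho$. By no-signaling, $\rho'\in\mathcal C(\rho)$.

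Conversely, Charlie can reach every $\rho'\in\mathcal C(\rho)$ if $R$ is a quantum memory. Take purifications $\ket\psi$ and $\ket{\psi'}$ of $\rho$ and $\rho'$ on $ABR$. Both purify $\rho_B$, so by the unitary freedom of purifications \cite{hjw},
\begin{equation}\label{equ}
\ket{\psi'}=U\ket\psi\quad\text{for some unitary $U$ on $AR$.}
\end{equation}

A state is \textit{undistillable} if no EPR pairs can be distilled from copies of it by local operations and classical communication. These are the separable and the bound entangled states. We'll use just one property of an undistillable $\rho$: for all vectors $a,a'$ of $A$ and $b,b'$ of $B$,
\begin{equation}\label{eqppt}
\vert\bra{ab}\rho\ket{a'b'}\vert^2\le\bra{ab'}\rho\ket{ab'}\,\bra{a'b}\rho\ket{a'b}.
\end{equation}
Indeed, the local filters $\ket0\bra a+\ket1\bra{a'}$ and $\ket0\bra b+\ket1\bra{b'}$ turn $\rho$ into an unnormalized 2-qubit state. Its partial transpose must be positive, because every entangled 2-qubit state is distillable \cite{horodecki}. Inequality~\eqref{eqppt} says that one of its principal minors is non-negative.

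\subsection{The size of the effect}\label{subsec22}

We define the strength of the effect and the mixedness of the marginals by
\[
Q(\rho)=\max_{\rho'\in\mathcal C(\rho)}D(\rho,\rho'),\qquad
\varepsilon=1-\max\{\|\rho_A\|,\|\rho_B\|\}.
\]
Theorems 4--6 of \cite{varga} say that $Q(\rho)>0$ if and only if $\varepsilon>0$. Here is a quantitative version:

\begin{theorem}[Mixedness controls the size]\label{thmsize}
For every $\rho$,
\[
\max\left\{\min\{\varepsilon,\tfrac13\},\ 1-\tr\rho_A^2-\tr\rho_B^2\right\}\le Q(\rho)\le\sqrt{8\varepsilon}.
\]
In particular, $Q(\rho)\ge\varepsilon/2$.
\end{theorem}

\begin{proof}
Let $\alpha_i$ and $\beta_j$ be the eigenvalues of $\rho_A$ and $\rho_B$. Every joint distribution with these marginals gives a state in $\mathcal C(\rho)$, diagonal in the product of the eigenbases.

Put $t=\min\{\varepsilon,\frac13\}$. Each list of eigenvalues can be split into two groups of weight at least $t$. If the largest entry is at least $\frac13$, separate it from the rest. Otherwise, collect entries until their weight first reaches $\frac13$. The two lighter groups have weights in $[t,\frac12]$, so the probability that both occur can be set to $0$, and also to $t$. Drawing $i$ and $j$ independently within the groups, we get two states of $\mathcal C(\rho)$ at distance $2t$. One of them is at distance at least $t$ from $\rho$.

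Next, cut a circle of length 1 into arcs of lengths $\alpha_i$, and also into arcs of lengths $\beta_j$. Rotate the second partition by a uniformly random $\theta$. The lengths of the overlaps define a state $\sigma_\theta\in\mathcal C(\rho)$, with support projector $S_\theta$. Arcs $i$ and $j$ overlap with probability at most $\alpha_i+\beta_j$, so the average of $S_\theta$ is at most $\rho_A\otimes I+I\otimes\rho_B$. Hence, for some $\theta$,
\[
D(\rho,\sigma_\theta)\ge1-\tr(S_\theta\rho)\ge1-\tr\rho_A^2-\tr\rho_B^2.
\]
This is at least $2\varepsilon-1$, and so at least $\varepsilon/2$ when $\varepsilon\ge\frac23$. For smaller $\varepsilon$ we have $t\ge\varepsilon/2$.

For the upper bound, assume by symmetry that $\tr(P\rho_A)=1-\varepsilon$ for a rank-one projector $P$. Let $\sigma\in\mathcal C(\rho)$. The operators $P\otimes\rho_B-P\sigma P$ and $P^\perp\sigma P^\perp$ are positive with trace $\varepsilon$, and $\|P\sigma P^\perp\|_1\le\sqrt{\varepsilon(1-\varepsilon)}$ by Cauchy-Schwarz. Thus,
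\[
D(\sigma,P\otimes\rho_B)\le\varepsilon+\sqrt{\varepsilon(1-\varepsilon)}\le\sqrt{2\varepsilon}.
\]
Apply this to both $\rho$ and $\rho'$.
\end{proof}

Neither exponent of $\varepsilon$ can be improved, as the next example shows.

\begin{example}
Let $0<\varepsilon\le\frac12$. A Pauli-$Z$ gate moves $\sqrt{1-\varepsilon}\ket{00}+\sqrt\varepsilon\ket{11}$ by $2\sqrt{\varepsilon(1-\varepsilon)}$ in trace distance.

Now take $\rho_A=\mathrm{diag}(1-\varepsilon,\varepsilon)$ and $\rho_B=\mathrm{diag}(1-\varepsilon,\frac\varepsilon n,\dots,\frac\varepsilon n)$, with $n\ge8/\varepsilon$. For $\sigma\in\mathcal C(\rho)$, let $w$ be the part of $\sigma\ket{00}$ orthogonal to $\ket{00}$. Since $\bra{00}\sigma\ket{00}\ge1-2\varepsilon$, we have $D(\sigma,\proj{00})\le2\varepsilon+\|w\|$. As $\rho_A$ is diagonal,
\[
\vert\bra{10}\sigma\ket{00}\vert=\Big\vert\sum_{j\ge1}\bra{1j}\sigma\ket{0j}\Big\vert\le\frac\varepsilon2.
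\]
For a unit vector $u=\ket0u_0+\ket1u_1$ with $u_0,u_1\perp\ket0$, we have $\bra u\sigma\ket u\le2\sum_i\bra{u_i}\rho_B\ket{u_i}=2\varepsilon/n$, and so $\vert\bra u\sigma\ket{00}\vert\le\varepsilon/2$. Hence $\|w\|\le\varepsilon$, which gives $Q(\rho)\le6\varepsilon$.
\end{example}

\subsection{The Fu distance}\label{subsec23}

Put $d_F(\rho,\rho')=\|\rho-\rho'\|_2/\sqrt2$. The maximal Fu distance $d_{\max}(\rho)$ is the largest value of $d_F(\rho,U_A\rho U_A^\dagger)$ over unitaries $U_A$ that commute with $\rho_A$ \cite{fu,gkb}. It equals 1 for an EPR pair. We'll bound it with the following operator inequality.

\begin{theorem}[No vector loses more than one half]\label{thmhalf}
If $\rho$ is undistillable and $\rho'\in\mathcal C(\rho)$, then $\rho-\rho'\le\frac12I$.
\end{theorem}

\begin{proof}
Let $\ket v=\sum_ic_i\ket{ii}$ be any unit vector in its Schmidt form, with $c_0\ge c_1\ge\dots\ge0$. Put $p_{ij}=\bra{ij}\rho\ket{ij}$. By \eqref{eqppt},
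\begin{equation}\label{eqpij}
\vert\bra{ii}\rho\ket{jj}\vert\le\tfrac12(p_{ij}+p_{ji}).
\end{equation}
If $c_0^2\le\frac12$, then $\bra v\rho\ket v\le\sum_{ij}c_ic_jp_{ij}\le\frac12$, and we're done.

Otherwise, let $x=c_0^2-\frac12>0$ and $\ket w=\sum_{i\ge1}c_i\ket{ii}$, so that $\|w\|^2=\frac12-x$. Define
\[
\Pi_0=\proj{00},\quad\Pi_1=(I-\proj0)\otimes(I-\proj0),\quad W=\proj v+x(\Pi_1-\Pi_0).
\]
The expectation of $\Pi_1-\Pi_0=I-\proj0\otimes I-I\otimes\proj0$ depends only on the marginals. Therefore,
\[
\bra v(\rho-\rho')\ket v=\tr(W\rho)-\tr(W\rho').
\]
With $\ket y=\frac1{\sqrt2}\ket{00}+\sqrt2c_0\ket w$, we can write
\[
W=\proj y+x(\Pi_1-2\proj w).
\]
Both terms are positive, as $w$ lies in the range of $\Pi_1$ and $\|w\|^2<\frac12$. So $\tr(W\rho')\ge0$. On the other hand, $\proj w+x\Pi_1\le\frac12\Pi_1$ gives
\[
W\le\tfrac12(\Pi_0+\Pi_1)+c_0\big(\ket{00}\bra w+\ket w\bra{00}\big).
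\]
Using \eqref{eqpij} and $2c_0c_i\le1$ for $i\ge1$, we conclude that
\[
\tr(W\rho)\le\tfrac12\tr[(\Pi_0+\Pi_1)\rho]+\tfrac12\sum_{i\ge1}(p_{0i}+p_{i0})\le\tfrac12.\qedhere
\]
\end{proof}

\begin{theorem}[Large Fu distance implies distillability]\label{thmfu}
Let $\rho$ be undistillable and $\rho'\in\mathcal C(\rho)$. Then $d_F(\rho,\rho')\le\sqrt3/2$. If $\rho'$ is undistillable too, for instance if it comes from $\rho$ by a channel on $A$, then $d_F(\rho,\rho')\le1/\sqrt2$. In particular,
\[
d_{\max}(\rho)\le1/\sqrt2.
\]
All three bounds are attained with a separable $\rho$ in every $m\times n$ system with $m,n\ge2$.
\end{theorem}

\begin{proof}
Split $\rho-\rho'=\Delta_+-\Delta_-$ into its positive and negative parts, each of trace at most 1. Then
\[
2d_F(\rho,\rho')^2=\tr\Delta_+^2+\tr\Delta_-^2\le\|\Delta_+\|+\|\Delta_-\|.
\]
Theorem~\ref{thmhalf} gives $\|\Delta_+\|\le\frac12$. We always have $\|\Delta_-\|\le1$, and if $\rho'$ is undistillable, the same theorem gives $\|\Delta_-\|\le\frac12$.

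For tightness, embed the 2-qubit state
\begin{equation}\label{eqgamma}
\gamma=\tfrac12\proj{00}+\tfrac12\proj{11}.
\end{equation}
A Pauli-$X$ gate on $A$ gives $1/\sqrt2$, as noted in \cite{gkb}. Taking for $\rho'$ the pure state $(\ket{01}+\ket{10})/\sqrt2$ gives $\sqrt3/2$.
\end{proof}

This solves the problem of \cite{gkb}. It also shows that no bound entangled state can be detected by exceeding the separable bound on $d_{\max}$.

\section{The quantum-house game}\label{sec3}

We now let Alice try to outsmart Charlie. We'll determine, for every $\rho$, which changes he can still hide from her.

\subsection{The protocol}\label{subsec31}

The game below is that of \cite{varga}, with the tampering and the check made explicit. Charlie's choices define a \textit{flavor} of the game. The flavor is public, and any secret randomness is stored in $R$.

\begin{enumerate}
\item Charlie prepares a state $\omega$ of $ABR$ with $\tr_R\omega=\rho$. He hands out $A$ and $B$, and keeps $R$.
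\item Alice applies an \textit{attack}, i.e. an isometry $V=\sum_eK_e\otimes\ket e$ from $A$ to $AE$. She hides $E$.
\item Charlie checks $AR$ with a quantum instrument. If Alice did nothing, she must pass with certainty, and $AB$ must remain in the state $\rho$. If she fails, she loses $N$ points and the game ends.
\item With probability $\frac12$, Charlie applies a fixed operation to $AR$. We denote by $\rho'$ the state of $AB$ that it produces when Alice did nothing.
\item Alice guesses whether the operation was applied. A correct guess earns 100 points if she uses only $AE$, and 90 points if she also uses $B$, with Bob's help. A wrong guess earns nothing.
\end{enumerate}

Until Subsection~\ref{subsec52} we take $N=\infty$, as in \cite{varga}. So Alice only uses attacks that pass with certainty.

\begin{definition}[Tamper-proof quantum-house effect]
A flavor is \textit{tamper-proof} if, for every attack that passes with certainty, the final state of $AE$ is the same with and without Charlie's operation. A state $\rho$ \textit{admits the tamper-proof effect} if it has a tamper-proof flavor with $\rho'\ne\rho$.
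\end{definition}

Doing nothing is an attack, so the tamper-proof effect implies the ordinary one. In a tamper-proof flavor, Alice expects 50 points on her own. With Bob, she can get $45(1+D(\rho,\rho'))$ points by optimal state discrimination.

\subsection{Twin operators}\label{subsec32}

\begin{definition}[Invisible attack]
An operator $L$ on $B$ is a \textit{twin} of an operator $K$ on $A$ if $K\rho=L\rho$. An attack is \textit{invisible} if each $K_e$ has a twin $L_e$. We define the subspace
\[
T(\rho)=\{v\in A\otimes B:\ K_ev=L_ev\text{ for every invisible attack and every }e\}.
\]
\end{definition}

The twin is unique, since $\rho_B$ is invertible. The subspace $T(\rho)$ contains $\supp\rho$, and depends only on $\supp\rho$.

\begin{theorem}[Exact criterion]\label{thmcrit}
There is a tamper-proof flavor taking $\rho$ to $\rho'$ if and only if $\rho'\in\mathcal C(\rho)$ and $\supp\rho'\subseteq T(\rho)$.
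\end{theorem}

\begin{proof}
Consider first an invisible attack in an arbitrary flavor. Since
\begin{equation}\label{eqzero}
\tr[(K_e-L_e)^\dagger(K_e-L_e)\rho]=0,
\end{equation}
we also have $K_e\omega=L_e\omega$. The operators $L_e$ act on $B$, so they commute with everything Charlie does. Hence the unnormalized final state of $AE$, on the event that Alice passes, is
\begin{equation}\label{eqview}
\sum_{e,f}\tr_B(L_e\sigma L_f^\dagger)\otimes\ket e\bra f,
\end{equation}
where $\sigma=\rho'$ if the operation is applied, and $\sigma=\rho$ if not. For $\sigma=\rho$ its trace is $\sum_e\tr(K_e\rho K_e^\dagger)=1$. So invisible attacks pass every check with certainty.

\textit{Necessity.} The trivial attack and no-signaling give $\rho'\in\mathcal C(\rho)$. Take an invisible attack $(K_1,\dots,K_n)$. Then $(I,K_1,\dots,K_n)/\sqrt2$ is invisible too. Comparing the blocks of \eqref{eqview} that pair $K_e$ with $I$, we get $\tr_B(L_e\rho')=\tr_B(L_e\rho)$. Hence $K_e^\dagger\otimes L_e$ and its adjoint have the same expectations in $\rho'$ as in $\rho$. So do $K_e^\dagger K_e$ and $L_e^\dagger L_e$, because the marginals agree. Therefore \eqref{eqzero} holds with $\rho'$ in place of $\rho$, which means that $K_e-L_e$ vanishes on $\supp\rho'$.

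\textit{Sufficiency.} Let Charlie prepare the purification $\ket\psi$, and let his operation be the unitary $U$ of \eqref{equ}. As his check, he measures the projector $\Pi$ onto the support of $\tr_B\proj\psi$.\footnote{This check rejects anything outside $\supp\rho_A$, so dropping the unused dimensions took nothing away from Alice.} The Schmidt decomposition between $AR$ and $B$ shows that the range of $\Pi\otimes I_B$ consists of the vectors $L\ket\psi$, with $L$ acting on $B$. An attack passes with certainty only if every $K_e\ket\psi$ lies in this range, that is, only if it's invisible. As both $\rho$ and $\rho'$ are supported on $T(\rho)$, the blocks of \eqref{eqview} are
\[
\tr_B(L_e\sigma L_f^\dagger)=\tr_B(K_e\sigma K_f^\dagger)=K_e\rho_AK_f^\dagger
\]
in both cases.
\end{proof}

To calculate with twins, we identify a vector $\sum_{ij}M_{ij}\ket{ij}$ with the matrix $M$. Then $Kv=Lv$ reads $KM=ML^{\mathsf T}$. So if $\supp\rho$ contains an invertible matrix $M_1$,
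\begin{equation}\label{eqcomm}
K\text{ has a twin}\iff K\text{ commutes with }MM_1^{-1}\text{ for all }M\in\supp\rho,
\end{equation}
and the twin is given by $L^{\mathsf T}=M_1^{-1}KM_1$.

\begin{example}\label{exgamma}
For the state $\gamma$ of \eqref{eqgamma}, the operators with twins are the diagonal ones, and $T(\gamma)$ is spanned by $\ket{00}$ and $\ket{11}$. So the Pauli-$X$ gate can never be hidden from Alice. However, Charlie can turn $\gamma$ into the EPR pair $(\ket{00}+\ket{11})/\sqrt2$ in a tamper-proof way.
\end{example}

\begin{example}
Let $\rho$ be the maximally mixed state on the symmetric subspace of two qubits, which is separable. By \eqref{eqcomm}, only scalars have twins, so $T(\rho)$ is the whole space. Charlie can thus choose the singlet for $\rho'$, which is orthogonal to $\rho$. Alice gets 50 points alone and 90 with Bob, the largest possible gap. The flavor analyzed in \cite{varga} gives 50 and 60.
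\end{example}

\section{Theory - Part 2}\label{sec4}

Next, we use Theorem~\ref{thmcrit} to find the states that admit the tamper-proof effect. We need the standard fact that non-orthogonal states can't be told apart without disturbance \cite{bbm}. Namely, for an isometry $V$,
\begin{equation}\label{eqbbm}
Va=a\otimes\kappa,\quad Va'=a'\otimes\kappa',\quad\ip a{a'}\ne0\quad\Longrightarrow\quad\kappa=\kappa'.
\end{equation}
This holds because $\kappa$ and $\kappa'$ are unit vectors with $\ip a{a'}=\ip a{a'}\ip\kappa{\kappa'}$.

We begin with an obstruction.

\begin{lemma}\label{lemfail}
Let $A=\bigoplus_cA_c$ be an orthogonal decomposition, and let $\{b_c\}$ be a basis of $B$ with no two vectors orthogonal. If $\rho$ is supported on $\bigoplus_cA_c\otimes b_c$, then it doesn't admit the tamper-proof effect.
\end{lemma}

\begin{proof}
The projector $P_c$ onto $A_c$ has the twin $G_c$ defined by $G_cb_{c'}=\delta_{cc'}b_c$. So $\{P_c\}$ is an invisible attack, and $T(\rho)\subseteq\bigoplus_cA_c\otimes b_c$. A state on this space has the form $\sum_{c,c'}X_{cc'}\otimes\ket{b_c}\bra{b_{c'}}$, where $X_{cc'}$ maps $A_{c'}$ to $A_c$. Its marginal on $A$ has the blocks $\ip{b_{c'}}{b_c}X_{cc'}$, and so determines the state.
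\end{proof}

For undistillable states, we can describe $T(\rho)$ completely.

\begin{lemma}\label{lemblocks}
Let $\rho$ be undistillable. Then there is an orthogonal decomposition $A=\bigoplus_cA_c$ and a direct, possibly non-orthogonal, decomposition $B=\bigoplus_cB_c$ such that
\[
T(\rho)=\bigoplus_cA_c\otimes B_c,\qquad\rho=\sum_c\rho_c,
\]
where each $\rho_c$ is positive and non-zero, and its marginals have supports $A_c$ and $B_c$.
\end{lemma}

\begin{proof}
If $K,K'$ have twins $L,L'$, then $KK'\rho=L'K\rho=L'L\rho$. So the operators that have twins form a unital algebra $\mathcal A$. The map $K\mapsto L$ is linear, unital and reverses products. It's injective, since $\rho_A$ is invertible.

\textit{Step 1: $\mathcal A$ has no non-zero nilpotent element.} Otherwise it would contain some $K\ne0$ with $K^2=0$. Let $L$ be its twin. Choose $a,b$ with $\bra{ab}K\rho K^\dagger\ket{ab}>0$, and put $a'=K^\dagger a$, $b'=L^\dagger b$. Then
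\[
\bra{a'b}\rho\ket{ab'}=\bra{ab}K\rho K^\dagger\ket{ab}>0,\qquad\bra{a'b'}\rho=\bra{ab}K^2\rho=0.
\]
This contradicts \eqref{eqppt} with $a$ and $a'$ exchanged.\footnote{This step follows the idea of the Hillery-Zubairy entanglement criterion \cite{hz}.}

\textit{Step 2: the invisible attacks.} By Step 1 and Wedderburn's theorem, $\mathcal A$ is a direct sum of matrix algebras, all of size 1. So it's spanned by idempotents $F_j$ with $F_jF_k=\delta_{jk}F_j$ and $\sum_jF_j=I$. Join $j$ and $k$ by an edge if the ranges of $F_j$ and $F_k$ aren't orthogonal. For each connected component $c$, let $P_c=\sum_{j\in c}F_j$, with range $A_c$. These ranges are mutually orthogonal. Hence the $P_c$ are orthogonal projectors, and form an invisible attack.

Conversely, any invisible attack has the form $V=\sum_jF_j\otimes\kappa_j$. By \eqref{eqbbm}, $\kappa_j$ is constant on components. So each $K_e$ is a linear combination of the $P_c$.

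Let $G_c$ be the twin of $P_c$, with range $B_c$. Then $G_cG_{c'}=\delta_{cc'}G_c$ and $\sum_cG_c=I$, so $B=\bigoplus_cB_c$. We have $v\in T(\rho)$ exactly when $P_cv=G_cv$ for all $c$. Such a $v$ equals $\sum_cP_cG_cv$, and every vector of $A_c\otimes B_c$ satisfies these equations. This proves the formula for $T(\rho)$.

\textit{Step 3: $\rho$ is block diagonal.} Take $a\in A_c$ and $a'\in A_{c'}$ with $c\ne c'$, and any $b,b'$. Put $\tilde b=G_c^\dagger b$ and $\tilde b'=G_{c'}^\dagger b'$. The twin relations give
\[
\bra{ab}\rho\ket{a'b'}=\bra{a\tilde b}\rho\ket{a'\tilde b'},\qquad\bra{a\tilde b'}\rho=\bra{ab'}P_{c'}\rho=0.
\]
So $\bra{ab}\rho\ket{a'b'}=0$ by \eqref{eqppt}, and $\rho$ is the sum of the operators $\rho_c=P_c\rho P_c$. Each is supported on $A_c\otimes B_c$. Its marginals have full rank there, because $\rho_A$ and $\rho_B$ are invertible.
\end{proof}

\begin{theorem}[Classification without distillable entanglement]\label{thmclass}
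An undistillable state $\rho$ fails to admit the tamper-proof effect if and only if $\rho_A$ is pure, or
\begin{equation}\label{eqexc}
\rho=\sum_c\tau_c\otimes\proj{b_c},
\end{equation}
where the $\tau_c\ge0$ have mutually orthogonal supports, and the unit vectors $b_c$ are linearly independent and pairwise non-orthogonal.
\end{theorem}

\begin{proof}
These states fail by Theorem~\ref{thmsize} and Lemma~\ref{lemfail}. For the converse, let $\rho$ fail, and decompose it as in Lemma~\ref{lemblocks}.

Suppose $A_c$ and $B_c$ both have dimension at least 2 for some $c$. By Theorem~\ref{thmsize}, we can replace $\rho_c$ with a different positive operator that has the same marginals. The result is in $\mathcal C(\rho)$ and is supported on $T(\rho)$, contradicting Theorem~\ref{thmcrit}. So every block has a one-dimensional factor. Then $\rho_c$ has full rank on $A_c\otimes B_c$, and $\supp\rho=T(\rho)$.

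If there is just one block, then $\rho_A$ or $\rho_B$ is pure. The latter case is \eqref{eqexc} with a single term.

If there are several blocks, suppose that $b\in B_c$ and $b'\in B_{c'}$ are orthogonal unit vectors, with $c\ne c'$. For unit vectors $a\in A_c$, $a'\in A_{c'}$ and small $t>0$, the operator
\[
\rho+t\big(\ket{ab}\bra{a'b'}+\ket{a'b'}\bra{ab}\big)
\]
is a state on $T(\rho)$ with the same marginals as $\rho$, again a contradiction. Such $b,b'$ would exist if any $B_c$ had dimension 2 or more. So the $B_c$ are pairwise non-orthogonal lines, which gives \eqref{eqexc}.
\end{proof}

All the exceptions have zero discord with respect to $A$. Thus, every separable or bound entangled state with non-zero discord admits the tamper-proof effect. So does every state with mixed marginals that is diagonal in a product of orthonormal bases, because two terms in \eqref{eqexc} would give Bob non-commuting conditional states. This includes all the product states of \cite{varga}.

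\begin{example}
The state $\frac12\proj{00}+\frac12\proj{1{+}}$ has mixed marginals, so it shows the ordinary effect. But it has the form \eqref{eqexc}. Whatever change Charlie plans, Alice can beat random guessing on her own, without any risk.
\end{example}

Let's now drop the assumption on distillability.

\begin{theorem}[Pure states fail, typical mixed states work]\label{thmother}
\leavevmode
\begin{enumerate}
\item[(a)] No pure state admits the tamper-proof effect.
\item[(b)] Every state of rank $r$ with $r^2\ge d_A^2+d_B^2$ admits it.
\item[(c)] If $d_A=d_B$ and $2\le r\le d_A^2$, then for almost every $r$-dimensional support, every $\rho'\in\mathcal C(\rho)$ can be reached by a tamper-proof flavor.
\item[(d)] A 2-qubit state with mixed marginals fails if and only if it's pure, or its support is spanned by $\ket{a_0b_0}$ and $\ket{a_1b_1}$, for unit vectors with $\ip{a_0}{a_1}=0$ and $0<\vert\ip{b_0}{b_1}\vert<1$.
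\end{enumerate}
\end{theorem}

\begin{proof}
(a) The state is given by an invertible matrix $M_1$. By \eqref{eqcomm}, every unitary on $A$ is an invisible attack. If $M\in T(\rho)$, then $MM_1^{-1}$ commutes with all unitaries. So $T(\rho)$ is one-dimensional.

(b) We use Parthasarathy's dimension count \cite{partha}. The Hermitian operators on $\supp\rho$ form a real space of dimension $r^2$. The vanishing of both marginals imposes at most $d_A^2+d_B^2-1$ linear conditions. So there is a non-zero solution, and a small multiple of it can be added to $\rho$.

(c) Let independent complex Gaussian matrices $M_1,\dots,M_r$ span the support. Almost surely $M_1$ is invertible, and $J=M_2M_1^{-1}$ has a probability density. Hence, almost surely, $J$ has a simple spectrum and no two of its eigenvectors are orthogonal. (Near a matrix with simple spectrum, the eigenvalues and eigenlines are smooth coordinates, in which orthogonality has measure zero.) By \eqref{eqcomm}, an invisible attack maps each eigenvector $a$ of $J$ to some $a\otimes\kappa_a$. By \eqref{eqbbm}, all $\kappa_a$ agree. So the $K_e$ are scalars, and $T(\rho)$ is the whole space.

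(d) By (a) and (b), only rank 2 remains. The listed states fail by Lemma~\ref{lemfail}. Conversely, let $\rho$ have rank 2 and fail. Its support contains an invertible $M_1$, as a plane of product vectors would make a marginal pure. Complete it to a basis $M_1,M_2$, and put $J=M_2M_1^{-1}$.

Since $T(\rho)$ can't be the whole space, some invisible attack isn't scalar. As $J$ is a non-scalar $2\times2$ matrix, \eqref{eqcomm} gives $K_e=x_eI+y_eJ$, with some $y_e\ne0$. Completing the square in $\sum_eK_e^\dagger K_e=I$ shows that $(J-zI)^\dagger(J-zI)$ is a scalar for some $z$. So $J$ is normal, and its spectral projectors $\proj{a_0}$, $\proj{a_1}$ span the same space as $I$ and $J$. Multiplying them by $M_1$, we see that $\supp\rho$ is spanned by $\ket{a_0b_0}$ and $\ket{a_1b_1}$, with $b_0,b_1$ linearly independent. If $b_0\perp b_1$, we could add a small multiple of $\ket{a_0b_0}\bra{a_1b_1}$ and its adjoint to $\rho$ without changing the marginals. So $\ip{b_0}{b_1}\ne0$.
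\end{proof}

\section{The game with limited means}\label{sec5}

So far, Charlie had a quantum memory and an infinite penalty at his disposal. We now remove these, one at a time.

\subsection{Classical memory}\label{subsec51}

In a \textit{prepare-and-measure} flavor, Charlie draws $x$ from a finite set with probability $q_x>0$, hands out a pure product state $\ket{a_xb_x}$, and remembers only $x$. He checks by measuring $\proj{a_x}$. His operation may depend on $x$, and leaves $A$ in some state $\mu_x$. The flavor analyzed in \cite{varga} is of this kind. It was argued there that non-orthogonal states $a_x$ are necessary. Here is the exact condition on $\rho$:

\begin{theorem}[Classification with classical memory]\label{thmpm}
A separable $\rho$ has no tamper-proof prepare-and-measure flavor with $\rho'\ne\rho$ if and only if
\[
\rho=\sum_i\proj i\otimes\sigma_i
\]
for an orthonormal basis $\{\ket i\}$, where for all $i\ne j$ the supports of $\sigma_i$ and $\sigma_j$ either intersect only in $0$, or are the same one-dimensional space.
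\end{theorem}

\begin{proof}
Fix an ensemble, and join $x$ and $x'$ if $\ip{a_x}{a_{x'}}\ne0$. An attack passes with certainty exactly when $Va_x=a_x\otimes\kappa_x$ for all $x$. By \eqref{eqbbm}, $\kappa_x$ is constant on each connected component $c$. Alice can also measure $c$ without being caught. So the flavor is tamper-proof exactly when
\begin{equation}\label{eqavg}
\sum_{x\in c}q_x\mu_x=\sum_{x\in c}q_x\proj{a_x}\quad\text{for every }c.
\end{equation}

Call $c$ \textit{rich} if neither $\proj{a_x}$ nor $\proj{b_x}$ is constant on it. If $\proj{a_x}$ is constant, \eqref{eqavg} forces $\mu_x=\proj{a_x}$. If $\proj{b_x}$ is constant, \eqref{eqavg} fixes the contribution of $c$ to $\rho'$. So without a rich component, $\rho'=\rho$.

If $c$ is rich, let $\bar\mu$ be Alice's average state on $c$. Take a non-zero traceless Hermitian $Z$ on $\supp\bar\mu$, and a Hermitian $Y$ such that $\bra{b_x}Y\ket{b_x}$ isn't constant on $c$. Let $f(x)$ be this function minus its $q$-weighted mean on $c$. For small $t$, the states $\mu_x=\bar\mu+tf(x)Z$ satisfy \eqref{eqavg}, with the other components left alone. The expectation of $Z\otimes Y$ in $\rho'$ has slope $\tr(Z^2)\sum_{x\in c}q_xf(x)^2>0$ in $t$. So some $t$ gives $\rho'\ne\rho$.

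It remains to see when $\rho$ has an ensemble with a rich component. Let $\rho$ have the stated form, and group together the indices whose $\sigma_i$ have the same support. If $\ket{ab}\in\supp\rho$, then $b\in\supp\sigma_i$ whenever $\ip ia\ne0$. So each $a_x$, and hence each component, stays within one group. A group has either a single index or a single possible $b$, so no component is rich.

Conversely, suppose no ensemble has a rich component. Take any ensemble, and diagonalize Alice's average state on each component. This gives $\rho=\sum_i\proj i\otimes\sigma_i$. Suppose a unit vector $b$ lies in the supports of $\sigma_i$ and $\sigma_j$, where $i\ne j$ and $\sigma_i$ has rank at least 2. Subtract a small multiple of $\proj b$ from both operators, keeping their ranks. Prepare the subtracted part with the states $(\ket i\pm\ket j)\ket b/\sqrt2$, and the rest by spectral decomposition of each block. Then the component containing $\ket i$ is rich, a contradiction.
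\end{proof}

In particular, the effect in Example~\ref{exgamma} is out of reach for prepare-and-measure flavors. Still, they can achieve the maximal gap, even with zero discord.

\begin{example}
Charlie picks $j\in\{0,1,2\}$ uniformly, and gives Bob the qutrit state $\ket j$. With $k,l$ the other two labels, he gives Alice one of $\ket k$, $\ket l$, $(\ket k\pm\ket l)/\sqrt2$ uniformly at random. His operation resets $A$ to $\ket j$. Then
\[
\rho=\frac16\sum_{i\ne j}\proj{ij},\qquad\rho'=\frac13\sum_j\proj{jj}.
\]
There is a single component, and both sides of \eqref{eqavg} equal $I/3$. So Alice gets 50 points alone. By comparing computational-basis outcomes with Bob, she gets 90.
\end{example}

\subsection{Finite penalty}\label{subsec52}

With $N<\infty$, Alice may accept some risk of being caught, so we have to consider all attacks.

\begin{theorem}[A finite penalty suffices]\label{thmfinite}
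Let $\rho$ have full rank, with smallest eigenvalue $\lambda$, and let $\rho'\in\mathcal C(\rho)$. In the flavor built in the proof of Theorem~\ref{thmcrit}, Alice's expected score without Bob is at most
\[
50+\frac{2500}{N\lambda d_A}.
\]
If $\rho$ is a product state, it's at most 50, even for $N=0$.
\end{theorem}

\begin{proof}
When Alice passes, the unnormalized state is $\ket\phi=\Pi V\ket\psi=\sum_eL_e\ket\psi\ket e$, for some operators $L_e$ on $B$. Let $\ell_e=\tr(L_e)/d_B$. The probability $p$ of being caught satisfies
\[
p=\sum_e\|(K_e-L_e)\psi\|^2\ge\lambda\sum_e\|K_e\otimes I-I\otimes L_e\|_2^2\ge\lambda d_A\sum_e\|L_e-\ell_eI\|_2^2.
\]
The last step holds because $I\otimes(L_e-\ell_eI)$ is orthogonal to $(K_e-\ell_eI)\otimes I$. So $\phi$ is within $\delta=\sqrt{p/(\lambda d_A)}$ of its orthogonal projection $\chi$ onto $\psi\otimes E$, and $\|\proj\phi-\proj\chi\|_1\le2\delta$.

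Starting from $\chi$, the final state of $AE$ is the same with and without $U$, since $\rho'_A=\rho_A$. Starting from $\phi$, the two final states thus differ by at most $4\delta$ in trace norm. Hence Alice passes and guesses correctly with probability at most $\frac12+\delta$. Her score is at most $50+100\delta-N\lambda d_A\delta^2$, and maximizing over $\delta$ gives the bound.

For a product state, we may take $\psi=\psi_{AR_1}\otimes\psi_{BR_2}$. The check then projects $AR_1$ onto $\psi_{AR_1}$, so $\phi=\chi$ for every attack.
\end{proof}

Combined with Theorem~\ref{thmsize}, this shows that every full-rank state with $\varepsilon>\frac19$ has a flavor with a finite penalty in which asking Bob pays off, because then $45(1+Q(\rho))>50$.

\section{Detachment and twins}\label{sec6}

We have bounded the size of the quantum-house effect from both sides, and found the tight limit on the Fu distance of undistillable states. We also determined which changes can be hidden from an Alice who tampers with her subsystem.

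Varga suggested that quantumness comes from keeping relevant information about a system apart from the system itself, a principle he called quantum detachment \cite{varga}. Theorem~\ref{thmcrit} shows that in the game it matters \textit{who} keeps that information. Charlie can catch every attack except those that have twins on Bob's side. With an EPR pair, every attack has twins, and no change can be hidden. With a product state, only trivial attacks have twins, and every marginal-preserving change can be hidden.

Some questions remain. For distillable states of low rank beyond two qubits, we have an exact criterion but no explicit list of exceptions. We also don't know the best constants in Theorem~\ref{thmsize}, or the optimal trade-off between penalty and score for states without full rank.

\end{document}
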